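\documentclass[aps,pre,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\W}{W}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Complete chaotic synchronization of two mutually coupled oscillators\\
at arbitrarily large delay time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two chaotic oscillators that exchange delayed signals, without self-feedback or relay, are expected to lose complete synchronization when the delay $\tau$ is large compared with their Lyapunov time. We prove that no such general limit exists. Every smooth chaotic flow can be built into a finite-dimensional oscillator, independent of $\tau$, such that two copies coupled linearly through one scalar signal synchronize with zero lag at all large delays. Their outputs follow the given flow exactly. The longitudinal Lyapunov exponent $\Lambda_\parallel$ therefore stays above a positive constant, while the transversal exponent is negative. What does limit the delay is the transient amplification $M$ of synchronization errors. For any oscillator and any coupling matrix $\mathbf K$ we show that $\Lambda_\parallel\tau\le\W(2\|\mathbf K\|\tau M)$, where $\W$ is the Lambert function, and that this bound is sharp to leading order.
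\end{abstract}

\maketitle

\section{Introduction}

Chaotic systems can synchronize without any time lag even though the signals between them take a long time to arrive. In coupled lasers this has been achieved with delayed self-feedback \cite{Klein} or with a third element acting as a relay \cite{Fischer}. The simplest configuration has neither of them:
\begin{equation}
\begin{split}
\dot{\mathbf x}&=\mathbf f(\mathbf x)+\mathbf K(\mathbf y_\tau-\mathbf x)\\
\dot{\mathbf y}&=\mathbf f(\mathbf y)+\mathbf K(\mathbf x_\tau-\mathbf y)\;.
\end{split}
\label{pair}
\end{equation}
Here $\mathbf x_\tau=\mathbf x(t-\tau)$, and $\mathbf K$ is a constant matrix.

J\"ungling, Benner, Shirahama and Fukushima \cite{Juengling} observed complete chaotic synchronization of this pair in R\"ossler-type circuits, at delays of several oscillation periods. They explained it by a weakening of the chaos through the coupling. From an approximate characteristic equation they obtained the limitation
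\begin{equation}
\Lambda_\parallel\tau<1+\W(1/e)\approx1.28\;,
\label{old}
\end{equation}
where $\Lambda_\parallel$ is the largest Lyapunov exponent within the synchronization manifold.

The theory of large delays is more restrictive still. Following Ref.~\cite{Kinzel}, Flunkert \emph{et al.} \cite{Flunkert} argued that the master stability function becomes rotationally symmetric, which excludes chaotic synchronization of the pair. Englert \emph{et al.} \cite{Englert} derived this exclusion for Bernoulli maps. Heiligenthal \emph{et al.} \cite{Heiligenthal} introduced the notion of \emph{strong chaos}, in which the exponent of the instantaneous part of the variational equation is positive, and concluded that strongly chaotic units cannot synchronize in any network at large delay. These statements are based on fixed points, on orbits with periods much shorter than $\tau$, on maps of constant slope, and on numerical and experimental evidence. They have not been proved for general chaotic trajectories.

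Control engineering suggests that there may be exceptions. Periodic controllers can tolerate delays beyond the margin of time-invariant linear ones \cite{Miller,Middleton}, and alternating between acting and waiting makes a delayed loop finite-dimensional \cite{Insperger}. Predictors increase the delay tolerated in synchronization \cite{Murguia} and can be adapted to an unknown delay \cite{Bresch}. Such schemes are designed for a prescribed range of delays or store a stretch of their own past. We borrow the ideas of waiting and predicting, together with those of sporadic driving \cite{Stojanovski} and of mutually coupled phase-locked loops \cite{Pollakis}. Our task is to realize them in one autonomous vector field $\mathbf f$ that serves for all large delays.

We address two problems:
(i) Can the pair (\ref{pair}), with $\mathbf f$ and $\mathbf K$ fixed, synchronize at arbitrarily large delay without any weakening of its chaos?
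(ii) Which limitation of the delay time holds for all oscillators?

\section{Oscillator design}
\label{design}

We start from any smooth flow $\dot{\mathbf p}=\mathbf F(\mathbf p)$ in $\mathbb R^d$ with a compact invariant set $X$, for instance a R\"ossler or Lorenz attractor. We cut off $\mathbf F$ outside a large ball, which changes nothing near $X$. The flow map is denoted by $\Phi^t$, and $L=\max\|\mathbf{DF}\|$.

Each oscillator consists of an output $\mathbf p\in\mathbb R^d$, a register $\mathbf r\in\mathbb R^d$, a clock with phase $\theta$ (modulo 1), frequency $\omega$ and error variable $a$, and two auxiliary scalars $q$ and $w$. Once per clock cycle the register runs ahead of the output, stops, and is transmitted. When the prediction of the partner arrives, the two predictions are averaged.

We fix a slot length $0<\ell\le1/(2d+7)$ and put
\begin{equation}
m=d+5\;,\qquad\alpha=1-m\ell\;.
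\end{equation}
Slot $j$ is the phase interval of length $\ell$ centered at $j\ell$. The slots $0,\dots,2d+6$ do not overlap. Their tasks are listed in Table~\ref{slots}.

\begin{table}[b]
\caption{The cycle of one oscillator.}
\label{slots}
\begin{ruledtabular}
\begin{tabular}{ll}
Slot & Task\\ \hline
$0$ & read the clock of the partner\\
$1,\dots,d$ & add the register of the partner to $\mathbf r$\\
$d+1$ & halve $\mathbf r$\\
$d+2$ & correct the clock\\
$d+3$ & pull $\mathbf p$ towards $\mathbf r$\\
$d+4$ & advance $\mathbf r$ along the flow\\
$m,\dots,m+d+1$ & send a ramp, $r_1,\dots,r_d$, and $1$
\end{tabular}
\end{ruledtabular}
\end{table}

Let $h\ge0$ be a smooth even function with integral 1 that vanishes for $|\theta|\ge\ell/8$. Let $0\le\psi\le1$ be a smooth even function that equals 1 on the plateau $|\theta|\le\ell/4$ and vanishes for $|\theta|\ge3\ell/8$. We write $h_j$ and $\psi_j$ for their 1-periodic copies centered in slot $j$, and define
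\begin{equation}
\begin{split}
\mathbf h&=(h_1,\dots,h_d)\;,\qquad\eta=(\ln8)\,h_{d+2}\;,\\
g&=\psi_{d+3}+\Big(1-\int\psi\,d\theta\Big)h_{d+4}\;.
\end{split}
\end{equation}
Thus $g\ge0$, $\int_0^1g\,d\theta=1$, and $g=1$ on the support of $h_{d+3}$. The transmitted scalar is $\sigma=S+w$, where
\begin{equation}
S=(\theta-m\ell)\psi_m+\sum_{i=1}^dr_i\psi_{m+i}+\psi_{m+d+1}
\end{equation}
and $\theta-m\ell$ is the signed distance from the center of slot $m$. With an input $I$ the equations of motion are
\begin{equation}
\begin{split}
\dot\theta&=\omega(1+c\,\eta a)\\
\dot\omega&=\tfrac12\omega^2\eta a\\
\dot a&=\omega(h_0I-\eta a)\\
\dot{\mathbf r}&=g\,\mathbf F(\mathbf r)+\omega I\left[\mathbf h-(\ln2)\,h_{d+1}\mathbf r\right]\\
\dot{\mathbf p}&=\mathbf F(\mathbf p)+\mu h_{d+3}\,(\mathbf r-\mathbf p)\\
\dot q&=I-q\;,\qquad\dot w=-w\;.
\end{split}
\label{unit}
\end{equation}
Here $\mu=4L+2$, and the constant $c$ is fixed in eq.~(\ref{gain}) below. No coefficient depends on $\tau$. The two oscillators, labeled $x$ and $y$, receive the inputs
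\begin{equation}
I^x=\sigma^y_\tau-\sigma^x\;,\qquad I^y=\sigma^x_\tau-\sigma^y\;.
\end{equation}

Although the input enters eqs.~(\ref{unit}) through gates, the system is exactly of the form (\ref{pair}). To see this, replace $a,\mathbf r,w$ by
\begin{equation}
\tilde a=a-\omega h_0q\;,\quad
\tilde{\mathbf r}=2^{\omega h_{d+1}q}\,\mathbf r-\omega q\,\mathbf h\;,\quad\sigma\;.
\label{change}
\end{equation}
This is a smooth and globally invertible change of coordinates. The coefficient of $I$ in $d\tilde a/dt$ is $\omega h_0-\omega h_0=0$. In $d\tilde{\mathbf r}/dt$ it is $(2^{\omega h_{d+1}q}-1)\,\omega\mathbf h$, which vanishes because $h_{d+1}\mathbf h=\mathbf 0$. In $\dot\sigma$ it vanishes because sending and receiving occupy different slots. Hence $\mathbf x=(\theta,\omega,\tilde a,\tilde{\mathbf r},\mathbf p,q,\sigma)$ obeys $\dot{\mathbf x}=\mathbf f(\mathbf x)+I\,\mathbf e_q$ with a smooth $\mathbf f$. This gives eqs.~(\ref{pair}) with
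\begin{equation}
\mathbf K=\mathbf e_q\mathbf e_\sigma^{\mathsf T}\;,\qquad\|\mathbf K\|=1\;,
\end{equation}
where $\mathbf e_q$ and $\mathbf e_\sigma$ are coordinate unit vectors. The oscillator has $2d+5$ variables, one of which is an angle. Adding a radial variable with $\dot\varrho=1-\varrho$ near $\varrho=1$ places it in $\mathbb R^{2d+6}$. We carry out the calculations in the variables of eqs.~(\ref{unit}).

\section{Resulting phenomena}

We consider $\tau\ge1$, which is only a choice of the time unit, and put $T=\tau/\alpha$. For a trajectory $\boldsymbol\xi(t)$ of $\mathbf F$ let
\begin{equation}
\Lambda_F=\limsup_{t\to\infty}\frac1t\ln\|\mathbf D\Phi^t(\boldsymbol\xi(0))\|\;.
\end{equation}
The longitudinal, transversal and instantaneous exponents of the pair are called $\Lambda_\parallel$, $\Lambda_\bot$ and $\Lambda_0$. Their definitions are recalled in Sec.~\ref{approach}.

\begin{theorem}
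For every $\tau\ge1$ the pair constructed in Sec.~\ref{design} has the following properties.

(a) For every trajectory $\boldsymbol\xi$ in $X$ and every initial phase there is a solution with $\mathbf x=\mathbf y$, $\omega=1/T$ and $\mathbf p(t)=\boldsymbol\xi(t)$ for all $t$. These solutions form a compact invariant set $\mathcal A_\tau$, and they stay in a compact region that does not depend on $\tau$. The uncoupled oscillator also has solutions with $\mathbf p=\boldsymbol\xi$.

(b) Along each solution in $\mathcal A_\tau$,
\begin{equation}
\Lambda_\parallel\ge\Lambda_F\;,\quad
\Lambda_0\ge\Lambda_F-\frac{\ln2}{T}\;,\quad
\Lambda_\bot=-\frac{\ln2}{T}\;.
\end{equation}

(c) There is a $\delta>0$, independent of $\tau$, with the following property. If at some instant both oscillators satisfy
\begin{equation}
|\theta-(d+\tfrac52)\ell|,\ |\omega T-1|,\ |a|,\ |w|<\delta\;,
\label{basin}
\end{equation}
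then $\mathbf x-\mathbf y$ and $\dot{\mathbf p}-\mathbf F(\mathbf p)$ tend to zero exponentially, whatever the values of $\mathbf r,\mathbf p,q$ and the earlier history. This includes all solutions starting close enough to $\mathcal A_\tau$. If $X$ is asymptotically stable under $\mathbf F$, the outputs of these nearby solutions approach $X$.
\end{theorem}

For a chaotic flow, $\Lambda_F>0$, the product $\Lambda_\parallel\tau$ thus grows at least linearly with the delay, and eq.~(\ref{old}) is violated by an arbitrary factor. Moreover $\Lambda_0>0$ for large $\tau$, so the synchronized state is strongly chaotic.

\section{Theoretical approach}
\label{approach}

Let $\mathbf x=\mathbf y=\boldsymbol\zeta(t)$ be a solution of eqs.~(\ref{pair}), for the moment with arbitrary $\mathbf f$ and $\mathbf K$. As in Ref.~\cite{Juengling}, we split small deviations into a longitudinal part $\mathbf u=(\delta\mathbf x+\delta\mathbf y)/2$ and a transversal part $\mathbf v=(\delta\mathbf x-\delta\mathbf y)/2$. With $\mathbf J(t)=\mathbf{Df}(\boldsymbol\zeta(t))-\mathbf K$ they obey
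\begin{equation}
\dot{\mathbf u}=\mathbf J\mathbf u+\mathbf K\mathbf u_\tau\;,\qquad
\dot{\mathbf v}=\mathbf J\mathbf v-\mathbf K\mathbf v_\tau\;.
\label{tls}
\end{equation}
The exponent $\Lambda_\parallel$ is the supremum of $\limsup t^{-1}\ln|\mathbf u(t)|$ over all continuous initial histories, and $\Lambda_\bot$ is the same quantity for $\mathbf v$. Dropping the delay term gives the instantaneous equation, whose largest exponent is $\Lambda_0$ \cite{Heiligenthal}.

Exponents do not describe transients. We therefore also use the transversal fundamental matrix $\mathbf V(t,s)$. It solves the second equation in (\ref{tls}) for $t>s$, equals the identity at $t=s$, and vanishes for $t<s$. We put
\begin{equation}
M_j=\sup\{\|\mathbf V(t,s)\|:\ j\tau\le s\le(j+1)\tau,\ t\ge s\}\;.
\end{equation}
The largest and the typical amplification of a synchronization error are then given by
\begin{equation}
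M=\sup_{j\ge0}M_j\;,\qquad
\ln\bar M=\limsup_{N\to\infty}\frac1N\sum_{j=0}^{N-1}\ln M_j\;.
\end{equation}
On a compact region the change of coordinates (\ref{change}) preserves all exponents and alters $M$ by a bounded factor only.

\section{Periodic synchronization of the clocks}
\label{clocks}

We first show that the clocks lock with zero lag at the period $T$. We count $\theta$ continuously and speak of cycle $n$ when $\theta$ passes through the slots centered at $n+j\ell$. Between the correction slots of cycles $n-1$ and $n$ each clock runs uniformly,
\begin{equation}
\theta=n+\omega_n(t-t_n)\;.
\end{equation}
We write $t_n=(n-\vartheta_n)T$ and $\omega_n=(1+\nu_n)/T$, and let $a_n$ be the value of $a$ just before slot 0 of cycle $n$.

Suppose that $\vartheta_n^x-\vartheta_n^y$, $\nu_n^x$ and $\nu_n^y$ are small compared with $\ell$. The delay corresponds to the phase $\alpha=1-m\ell$. While $x$ is in the support of $h_j$ with $0\le j\le d+1$, it therefore receives what $y$ sent on the plateau of slot $m+j$ in the preceding cycle, and its own $S$ vanishes. The same holds with $x$ and $y$ exchanged. All these sending slots come after the phase $(d+\frac52)\ell$ of that cycle. Consequently the history before the instant (\ref{basin}) affects only $q$, which feeds back into none of the other equations in (\ref{unit}).

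Let $w=0$ for the moment. In slot 0 the input $I^x=\theta^y_\tau-n+\alpha$ is an affine function of $\theta^x$. Since $h$ is even and has integral 1, the variable $a^x$ increases by the value of the input at $t=t_n^x$. It reaches
\begin{equation}
A_n^x=a_n^x+(1+\nu_n^y)(\vartheta_n^y-\vartheta_n^x)-\alpha\nu_n^y\;.
\label{read}
\end{equation}

In the correction slot the input does not enter, and
\begin{equation}
\begin{gathered}
\frac{da}{d\theta}=\frac{-\eta a}{1+c\eta a}\;,\qquad
\frac{d\ln\omega}{d\theta}=-\frac12\frac{da}{d\theta}\;,\\
\frac{dt}{d\theta}=\frac1{\omega(1+c\eta a)}\;.
\end{gathered}
\end{equation}
Thus $a_{n+1}$, $\omega_{n+1}/\omega_n$ and $\omega_n(t_{n+1}-t_n)$ are smooth functions of $A_n$ near zero. Together with eq.~(\ref{read}) they define an exact return map that contains neither $\tau$ nor the registers.

Put $E(\theta)=\exp(-\int_0^\theta\eta)$, so that $E(1)=1/8$. To first order in $A_n$ the correction gives $a=A_nE$ and $\omega=\omega_n[1+\frac12A_n(1-E)]$. The linearized map is therefore
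\begin{equation}
\begin{split}
\vartheta_{n+1}&=\vartheta_n+\nu_n+bA_n\\
\nu_{n+1}&=\nu_n+\tfrac7{16}A_n\\
a_{n+1}&=\tfrac18A_n\\
A_n&=a_n+(\gamma-1)\vartheta_n-\gamma\alpha\nu_n\;,
\end{split}
\label{linmap}
\end{equation}
with $\gamma=1$ for longitudinal and $\gamma=-1$ for transversal deviations. The constant $b$ depends on $c$, and we choose $c$ such that
\begin{equation}
b\equiv\frac12\int_0^1(1-E)\,d\theta+\frac78c=\frac{34+7\alpha}{32}\;.
\label{gain}
\end{equation}
The multipliers $z$ of the map (\ref{linmap}) satisfy
\begin{multline}
(z-\tfrac18)(z-1)^2=z\Big\{(\gamma-1)\left[\tfrac7{16}+b(z-1)\right]\\
-\tfrac7{16}\gamma\alpha(z-1)\Big\}\;.
\end{multline}
With eq.~(\ref{gain}) this reduces to
\begin{equation}
\begin{split}
\gamma=-1:&\quad z^3=\tfrac18\;,\\
\gamma=+1:&\quad(z-1)\left(z^2-\tfrac{18-7\alpha}{16}z+\tfrac18\right)=0\;.
\end{split}
\label{roots}
\end{equation}
The transversal multipliers are distinct and have modulus $1/2$. The roots of the quadratic factor lie inside the unit circle because $0<(18-7\alpha)/16<1+1/8$. The remaining root $z=1$ is the common shift of time.

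We remove this shift by using the variables
\[
Z_n=(\vartheta_n^x-\vartheta_n^y,\ \nu_n^x,\ \nu_n^y,\ a_n^x,\ a_n^y)\;.
\]
In a suitable norm the exact map then contracts a neighborhood of $Z=0$ by a factor $\kappa_0<1$. A nonzero $w$ adds a weighted mean of $w^y_\tau-w^x$ to eq.~(\ref{read}). Starting from condition (\ref{basin}) in cycle 0, this term is $O(\delta e^{-n/2})$ as long as each cycle lasts at least $T/2\ge1/2$. Fix $\kappa$ with $\max(\kappa_0,e^{-1/2})<\kappa<1$. For small $\delta$, induction gives
\begin{equation}
|Z_n|\le C\delta\kappa^n\;,
\label{lock}
\end{equation}
and the smallness assumptions made above persist for all $n$. The constants $C$, $\delta$ and $\kappa$ do not depend on $\tau$.

\section{Complete chaotic synchronization}

We now follow the register. Let $\mathbf R_n$ be the value that it holds from the end of slot $d+4$ in cycle $n-1$ until slot 1 in cycle $n$. This is the value that is transmitted. Let $\mathbf P_n$ be its value after slot $d+1$ of cycle $n$.

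In the slots $1,\dots,d+1$ we have $\dot\theta=\omega$, so that $\int\omega h_j\,dt=1$ whatever the frequency is. For $w=0$, slot $i\le d$ thus adds the $i$th component of $\mathbf R_n^y$ to $r^x_i$. In slot $d+1$ the input equals 1 and the register is halved. For general $w$ we obtain
\begin{equation}
\mathbf P_n^x=2^{-1-\epsilon_n}\left(\mathbf R_n^x+\mathbf R_n^y+\boldsymbol\epsilon_n\right)\;,
\label{average}
\end{equation}
where $\epsilon_n$ and the components of $\boldsymbol\epsilon_n$ are weighted means of $w^y_\tau-w^x$. The corresponding formula holds for $y$. In the slots $d+3$ and $d+4$ the register follows $\mathbf F$ for the flow time $\int g\,dt=1/\omega_{n+1}$, so
\begin{equation}
\mathbf R_{n+1}=\Phi^{1/\omega_{n+1}}(\mathbf P_n)\;.
\label{advance}
\end{equation}
Equation~(\ref{average}) contains the mechanism of synchronization. For $w=0$ it gives $\mathbf P_n^x=\mathbf P_n^y$ exactly, however far the two predictions have diverged, and small clock errors do not spoil this equality.

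\emph{Proof of Theorem 1(a).} Take $\theta=\theta_0+t/T$, $\omega=1/T$, $w=0$ and $a_n=0$ for both oscillators. By eq.~(\ref{read}) the clock equations are satisfied. Let $\mathbf r=\boldsymbol\xi(t)$ on the plateau of slot $d+3$ in one cycle. Equations~(\ref{average}) and (\ref{advance}) give $\mathbf P_{n+1}=\Phi^T(\mathbf P_n)$, so the same is true in every cycle. Hence $\mathbf p=\boldsymbol\xi(t)$ solves its equation. For $q$ we take the bounded solution $\int_{-\infty}^te^{t'-t}I(t')\,dt'$.

These solutions depend continuously on $\theta_0$ and $\boldsymbol\xi(0)$, so $\mathcal A_\tau$ is compact. They are bounded uniformly in $\tau$, since $0<\omega\le1$, $|\mathbf r|\le2\max_X|\mathbf p|$, and $a,I,q$ are bounded accordingly. For the uncoupled oscillator $I=0$. The register then simply rests in the slots $1,\dots,d+1$, and the same construction works with $a=q=0$ and any constant $\omega>0$. $\square$

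\emph{Proof of Theorem 1(b).} The preceding construction applies to any trajectory of $\mathbf F$. Differentiating it with respect to $\boldsymbol\xi(0)$, with $q(0)$ held fixed, gives longitudinal solutions with $\delta\mathbf p=\mathbf D\Phi^t\,\delta\boldsymbol\xi(0)$. Thus $\Lambda_\parallel\ge\Lambda_F$.

The instantaneous equation describes a perturbation of one oscillator while the incoming signal is unchanged. If only $\mathbf r$ is perturbed, the clock is not affected and $\delta\mathbf P_{n+1}=\frac12\mathbf D\Phi^T\delta\mathbf P_n$. This gives the bound on $\Lambda_0$.

By eq.~(\ref{roots}) a transversal perturbation of the clocks decays like $2^{-n}$, so $\Lambda_\bot\ge-(\ln2)/T$. For the converse let $\Lambda_*$ be the supremum of $\Lambda_F$ over $X$. We show in the Appendix that for $\max(\Lambda_*,0)<\lambda\le L+1$ and all $t\ge t_0$,
\begin{equation}
\|\mathbf V(t,t_0)\|\le C\,T^3e^{\lambda(1+\ell)T}\,2^{-(t-t_0)/T}\;,
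\label{Vbound}
\end{equation}
where $C$ does not depend on $\tau$, on $t_0$, or on the solution in $\mathcal A_\tau$. A general initial history acts as a forcing of finite duration, so $\Lambda_\bot\le-(\ln2)/T$. $\square$

\emph{Proof of Theorem 1(c).} In this proof the constants may depend on $\tau$ and on the initial data. The flow $\Phi^t$ is the identity outside a ball, and the errors in eq.~(\ref{average}) are summable. Hence the registers stay bounded. Equations~(\ref{lock})--(\ref{advance}) now give
\begin{equation}
\begin{split}
\mathbf P_n^x-\mathbf P_n^y&=O(\kappa^n)\;,\\
\mathbf P_{n+1}-\Phi^T(\mathbf P_n)&=O(\kappa^n)\;.
\end{split}
\label{pseudo}
\end{equation}

For each oscillator let $\boldsymbol\xi_n(t)$ be the trajectory of $\mathbf F$ that its register follows on the plateau of slot $d+3$ in cycle $n$. Let $\mathcal I_n$ be the time interval from the beginning of that slot to its beginning in the next cycle. By eqs.~(\ref{lock}) and (\ref{pseudo}), both $\boldsymbol\xi_{n+1}-\boldsymbol\xi_n$ and $\boldsymbol\xi_n^x-\boldsymbol\xi_n^y$ are $O(\kappa^n)$ on $\mathcal I_n\cup\mathcal I_{n+1}$. On $\mathcal I_n$ we have
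\begin{equation}
\frac d{dt}|\mathbf p-\boldsymbol\xi_n|\le(L-\mu h_{d+3})\,|\mathbf p-\boldsymbol\xi_n|\;.
\end{equation}
The length of $\mathcal I_n$ is at most $2T$, and $\int h_{d+3}\,dt=1/\omega_{n+1}\ge T/2$. With $\mu=4L+2$, the distance $\Delta_n=|\mathbf p-\boldsymbol\xi_n|$ at the beginning of $\mathcal I_n$ therefore obeys
\begin{equation}
\Delta_{n+1}\le e^{-T}\Delta_n+O(\kappa^n)\;.
\end{equation}
Since $e^{-T}<\kappa$, it follows that $\mathbf p^x-\mathbf p^y$ and the force $\dot{\mathbf p}-\mathbf F(\mathbf p)=\mu h_{d+3}(\boldsymbol\xi_n-\mathbf p)$ are $O(\kappa^n)$.

At the instant when $\theta^x=n+(d+\frac52)\ell$, all variables of $x$ and $y$ other than $q$ thus differ by $O(\kappa^n)$. During the following cycle their equations involve no signal sent before that instant. Gronwall's inequality extends the estimate over the cycle. The difference $q^x-q^y$ is then a damped response to the exponentially decaying input $I^x-I^y$, so it decays exponentially as well.

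A solution starting close enough to $\mathcal A_\tau$ reaches the region (\ref{basin}) by continuity. For such a solution the constants in the estimates $O(\kappa^n)$ are as small as we please, because they are bounded by a multiple of the initial clock errors, of $|w|$, of $|\mathbf P_0^x-\mathbf P_0^y|$ and of $\Delta_0$. The output therefore starts near $X$ and obeys $\dot{\mathbf p}=\mathbf F(\mathbf p)$ up to a force that is uniformly small and tends to zero. If $X$ is asymptotically stable, a smooth Lyapunov function for $X$ \cite{Wilson} shows that $\mathbf p$ approaches $X$. $\square$

It is now easy to see why the arguments for large delay do not apply. Every periodic orbit in $\mathcal A_\tau$ has a period that is a multiple of $T>\tau$, so the short orbits used in Ref.~\cite{Flunkert} are absent. Furthermore, strong chaos suggests that the delay term is negligible, because a perturbation was exponentially smaller one delay time earlier. Here the register does not grow at all between sending and receiving. The delayed perturbation is as large as the present one and cancels it. The constant coefficients behind eq.~(\ref{old}) cannot describe this alternation of growth and rest.

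\section{Limitation of the delay time}

Synchronization at large delay has a price: errors grow by a large factor before they are removed. We finally show that this is unavoidable, and determine the factor.

\begin{theorem}
(a) For any continuously differentiable $\mathbf f$, any $\mathbf K$, any $\tau>0$ and any synchronized solution of eqs.~(\ref{pair}),
\begin{align}
\Lambda_\parallel\tau&\le\W\!\left(2\|\mathbf K\|\tau M\right)\;,\label{limit1}\\
\Lambda_\parallel\tau&\le\ln\bar M+\ln\left(1+2\|\mathbf K\|\tau\right)\;.\label{limit2}
\end{align}

(b) Let $\Lambda_*>0$, and let $M(\tau)$ be the supremum of $M$ over $\mathcal A_\tau$. For every $\varepsilon>0$ the slot length $\ell$ can be chosen such that
\begin{equation}
\frac{\Lambda_*}2\,e^{\Lambda_*\tau}\le M(\tau)\le C\,e^{(1+\varepsilon)\Lambda_*\tau}
\label{sharp}
\end{equation}
for all $\tau\ge1$, with $C$ independent of $\tau$.
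\end{theorem}

\emph{Proof.} We may assume $\mathbf K\ne\mathbf 0$, since otherwise the two equations (\ref{tls}) coincide and the claims in (a) are immediate. We may also assume that the amplification appearing in the respective inequality is finite.

The longitudinal equation is the transversal one with the forcing $2\mathbf K\mathbf u_\tau$. Variation of constants \cite{Hale} gives
\begin{equation}
\mathbf u(t)=\mathbf v(t)+2\int_0^t\mathbf V(t,s)\,\mathbf K\mathbf u(s-\tau)\,ds\;,
\end{equation}
where $\mathbf v$ is the transversal solution with the same history. It is bounded because $M_0<\infty$. Let $\mathcal M(s)=M_j$ for $j\tau\le s<(j+1)\tau$. With a constant $C_0$ that bounds both $\mathbf v$ and the history,
\begin{equation}
|\mathbf u(t)|\le U(t)\equiv C_0+2\|\mathbf K\|\int_0^t\mathcal M(s)\,|\mathbf u(s-\tau)|\,ds\;.
\label{U}
\end{equation}
The function $U$ is nondecreasing, and therefore
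\[
U((j+1)\tau)\le\left(1+2\|\mathbf K\|\tau M_j\right)U(j\tau)\;.
\]
Since $M_j\ge1$, this yields eq.~(\ref{limit2}).

Next let $\lambda>0$ solve $\lambda e^{\lambda\tau}=2\|\mathbf K\|M$. Choose $C_1\ge C_0$ such that $|\mathbf u(t)|\le C_1e^{\lambda t}$ on $[-\tau,0]$. If this bound holds up to time $j\tau$, then eq.~(\ref{U}) gives
\[
|\mathbf u(t)|\le C_0+C_1(e^{\lambda t}-1)\le C_1e^{\lambda t}
\]
up to time $(j+1)\tau$. Hence $\Lambda_\parallel\le\lambda$, which is eq.~(\ref{limit1}).

For $\Lambda_\parallel>0$, eq.~(\ref{limit1}) reads $M\ge\Lambda_\parallel e^{\Lambda_\parallel\tau}/(2\|\mathbf K\|)$. Together with $\Lambda_\parallel\ge\Lambda_F$ this gives the lower bound in (\ref{sharp}). For the upper bound choose $\ell$ and $\lambda>\Lambda_*$ such that $\lambda(1+\ell)/\alpha<(1+\varepsilon)\Lambda_*$, which is possible because $\alpha\to1$ for $\ell\to0$. Then apply eq.~(\ref{Vbound}). $\square$

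Thus $\Lambda_\parallel\tau\le\ln M+O(\ln\tau)$ for every pair with fixed $\mathbf K$, and by eq.~(\ref{sharp}) the coefficient of $\ln M$ cannot be lowered. The form (\ref{limit2}) also covers trajectories with occasional bursts, for which $M$ is infinite but $\bar M$ is finite.

\section{Conclusions}

Mutual delayed coupling without self-feedback imposes no general limit on the delay at which complete chaotic synchronization is possible. A single smooth oscillator with one transmitted component synchronizes with its copy at all large delays, and its output retains the dynamics of any prescribed flow. This refutes the limitation $\Lambda_\parallel\tau<1.28$ as a general law. It also refutes the general exclusion of synchronization for the bidirectional pair and for strong chaos. The results of Refs.~\cite{Flunkert,Englert} for fixed points, short periodic orbits and Bernoulli maps are not affected.

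The limitation that does hold concerns transients. Some synchronization errors must be amplified by a factor of order $e^{\Lambda_\parallel\tau}$, and our oscillator attains the exponent of this factor arbitrarily closely. If the amplification may grow at most like a power of $\tau$, then $\Lambda_\parallel=O(\ln\tau/\tau)$. In this sense the weakening of chaos found in Ref.~\cite{Juengling} is necessary for robust synchronization.

Our oscillator is designed for its task, and the theorem makes no claim about the three-dimensional circuits of Ref.~\cite{Juengling}. Its clock has to start within a fixed relative tolerance of the locking frequency. The cancellation in eq.~(\ref{average}) uses exact coefficients, and we claim no tolerance to parameter errors that is uniform in $\tau$. Finally, the transmitted component differs from the driven one. Whether the same result holds for a diagonal coupling matrix remains open.

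\section*{Appendix}

We prove eq.~(\ref{Vbound}). At every point of $X$ there is a time $t\ge1$ with $\|\mathbf D\Phi^t\|<e^{\lambda t}$, and the same inequality holds in a neighborhood of that point. Covering $X$ by finitely many such neighborhoods and concatenating the time intervals gives
\begin{equation}
\|\mathbf D\Phi^t\|\le Ce^{\lambda t}\qquad\text{on $X$ for all }t\ge0\;.
\end{equation}
Here and below, $C$ denotes constants that are independent of $\tau$, of $t_0$ and of the solution.

Consider a transversal perturbation $\delta\mathbf y=-\delta\mathbf x$ that has unit size at $t_0$ and vanishes before. We write $D=2^{-(t-t_0)/T}$. This function changes by a bounded factor over one cycle.

\emph{Clock.} We have $|\delta w|\le Ce^{-(t-t_0)/T}$. With $t/T$ as time variable, the linearized equations for $\delta\theta$, $T\delta\omega$ and $\delta a$ contain neither $\tau$ nor $\delta\mathbf r$, and they are forced only by $\delta w$. Their initial values are at most $CT$, and they grow by a bounded factor over two cycles. After that the map (\ref{linmap}) with $\gamma=-1$ applies. Its multipliers are simple and have modulus $1/2>1/e$. Therefore
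\begin{equation}
|\delta\theta|+T|\delta\omega|+|\delta a|\le CTD\;.
\label{clockbound}
\end{equation}

\emph{Register.} We call the passage through the slots $d+3$ and $d+4$ a run. During a run $\mathbf r=\Phi^{s}(\mathbf P)$ with the flow time $s=\int g\,dt\le T$, and so
\begin{equation}
\delta\mathbf r=\mathbf D\Phi^s\,\delta\mathbf P+\mathbf F(\mathbf r)\,\delta s\;.
\label{run}
\end{equation}
By eq.~(\ref{clockbound}), $|\delta s|=|\int g'\,\delta\theta\,dt|\le CT^2D$. If $t_0$ lies inside the run, we count $s$ from $t_0$ and let $\delta\mathbf P$ denote the initial perturbation.

Between two runs the register changes only in the slots $1,\dots,d+1$. There its linearized equation has coefficients of order $1/T$ in the variables $\delta\mathbf r$, $\delta I$, $\delta\theta$ and $T\delta\omega$, and the slots last less than $T$. Hence
\begin{equation}
|\delta\mathbf r|\le C\left(|\delta\mathbf R|+TD\right)\;,
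\label{exchange}
\end{equation}
where $\delta\mathbf R$ is the perturbation left by the preceding run, or the initial perturbation if $t_0$ comes after that run.

For the value $\delta\mathbf P$ at the start of the next run there are two cases. If $t_0$ precedes the sending slots, we may differentiate eq.~(\ref{average}). Since $\delta\mathbf R^y=-\delta\mathbf R^x$, only the terms in $\delta w$ remain, and $|\delta\mathbf P|\le CD$. Otherwise $t_0$ comes after the preceding run. Then $|\delta\mathbf R|\le C$, and eq.~(\ref{exchange}) gives $|\delta\mathbf P|\le CTD$.

In all cases eqs.~(\ref{run}) and (\ref{exchange}) yield
\begin{equation}
\begin{split}
|\delta\mathbf r|&\le CT^2e^{\lambda T}D\qquad\text{at all times,}\\
|\delta\mathbf r|&\le CT^2e^{\lambda\ell T}D\qquad\text{in slot }d+3\;.
\end{split}
\label{rbound}
\end{equation}
The second bound uses $s\le\ell T$ in that slot.

\emph{Output.} Since $\mathbf r=\mathbf p$ on the support of $h_{d+3}$, the variation of this gate does not contribute, and
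\begin{equation}
\delta\dot{\mathbf p}=\left[\mathbf{DF}(\boldsymbol\xi)-\mu h_{d+3}\right]\delta\mathbf p+\mu h_{d+3}\,\delta\mathbf r\;.
\end{equation}
The homogeneous part has the propagator
\[
\exp\Big(-\mu\int_{t'}^th_{d+3}\,dt''\Big)\,\mathbf D\Phi^{t-t'}\;.
\]
For $nT\le t-t'<(n+1)T$ the integral is at least $nT$. As $\mu-\lambda\ge1$ and $T\ge1$, the norm of the propagator is at most $Ce^{\lambda T}e^{-n}$. The integral of $\mu h_{d+3}$ over one cycle is $\mu T$. Using the second line of (\ref{rbound}) and $\sum_n(2/e)^n<\infty$, we obtain
\begin{equation}
|\delta\mathbf p|\le CT^3e^{\lambda(1+\ell)T}D\;.
\end{equation}

\emph{Filter.} Finally, $\delta\dot q=\delta I-\delta q$. The input $\delta I=-\delta\sigma_\tau-\delta\sigma$ obeys the first bound in (\ref{rbound}). The damping rate 1 exceeds $(\ln2)/T$ by at least $1-\ln2$, so $\delta q$ obeys that bound too. Returning to the coordinates (\ref{change}) costs a bounded factor, which completes the proof of eq.~(\ref{Vbound}).

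\end{document}
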